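\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand\bemph[1]{\textbf{\emph{#1}}}
\newcommand\gnd{G(n,d)}
\newcommand\Gnd{\mathcal G(n,d)}
\newcommand\pr{\mathrm P}
\newcommand\Erw{\mathrm E}
\newcommand\eul{\mathrm e}
\newcommand\eps{\varepsilon}
\newcommand\cC{\mathcal C}
\newcommand\cH{\mathcal H}
\newcommand\norm[1]{\|#1\|}

\begin{document}

\title{\bf A short proof of the colorability bounds for random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Coja-Oghlan, Efthymiou and Hetterich proved that the random $d$-regular graph is $k$-colorable with high probability for $d\leq(2k-1)\ln k-2\ln2-o_k(1)$, and is not for $d\geq(2k-1)\ln k-1+o_k(1)$. We give a short proof of both statements that relies on no earlier result about coloring random graphs.

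\medskip\noindent
\emph{Key words:} random regular graphs, chromatic number, second moment method.
\end{abstract}

\section{Introduction}

We write $\gnd$ for a uniformly random simple $d$-regular graph on $V=\{1,\ldots,n\}$, where $dn$ is even. The degree $d$ and the number $k\geq3$ of colors stay fixed as $n\to\infty$. An event occurs \bemph{with high probability} (w.h.p.) if its probability tends to one in this limit. A \bemph{coloring} always means a proper coloring with colors from $[k]=\{1,\ldots,k\}$.

\subsection{Results}

Building on Achlioptas and Naor~\cite{AN} and Achlioptas and Moore~\cite{AMoore}, Kemkes, P\'erez-Gim\'enez and Wormald~\cite{KPGW} found the typical value of $\chi(\gnd)$ for roughly half of the degrees $d$. Coja-Oghlan, Efthymiou and Hetterich~\cite{CEH} settled almost all remaining degrees by means of the following theorem. Our purpose is to give a simpler proof of it.

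\begin{theorem}\label{thm:main}
There are numbers $\eps_k$, $k\geq3$, with $\eps_k\to0$ as $k\to\infty$, such that w.h.p.
\begin{enumerate}
\item $\chi(\gnd)\leq k$ whenever $d\leq(2k-1)\ln k-2\ln2-\eps_k$,
\item $\chi(\gnd)>k$ whenever $d\geq(2k-1)\ln k-1+\eps_k$.
\end{enumerate}
\end{theorem}

The proof allows $\eps_k=k^{-1/12}$ for all sufficiently large $k$. As $2\ln2-1<1$, at most one degree is left undecided for each large $k$.

\subsection{Techniques and outline}

For the first part we keep the plan of~\cite{CEH}. Following Coja-Oghlan and Vilenchik~\cite{CV}, one applies the second moment method to those colorings whose \emph{cluster} of nearby colorings is small. Following~\cite{KPGW}, one then reaches probability $1-o(1)$ by small subgraph conditioning. In~\cite{CEH} this plan rests on three long arguments, two of them imported from~\cite{CV,KPGW}, and the second part of the theorem takes a fourth. We replace all four.

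\medskip\noindent\emph{The cluster size.}
In~\cite{CEH,CV} clusters are controlled by proving expansion properties, building a core of frozen vertices and classifying the vertices outside it. Instead, we reveal only the colors that each vertex sees on its neighbors. The conditional expectation of the cluster size is then bounded by products over the vertices, and these already give the constant $2\ln2$.

\medskip\noindent\emph{The overlap.}
The second moment leads to an optimization problem over doubly-stochastic matrices. In~\cite{CV} a separability property of the graph is used to cut down the domain, and the remaining problem is solved by local variations. We retain the classification of matrices by their number of large entries, but then bound the function row by row, using a tangent line and Gibbs' inequality. This works on the whole domain, so separability is not needed.

\medskip\noindent\emph{The constant factors.}
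Small subgraph conditioning requires moments up to a factor $1+o(1)$. In~\cite{KPGW} they come from saddle point computations for colorings with equal class sizes, and a further argument covers the case $k\nmid n$. We let the class sizes fluctuate. One application of Bayes' formula and the local limit theorem then gives all these moments, for every $n$.

\medskip\noindent\emph{The lower bound.}
In~\cite{CEH} the second part comes from a large deviations analysis of cluster sizes. We give each coloring the weight $2^{-U}$, where $U$ is the number of vertices that could change color individually. The idea is due to Dani, Moore and Olson~\cite{DMO}, who obtained the same bound for an Erd\H os--R\'enyi model with a random permutation of the colors on each edge. Their computation uses the symmetry that these permutations provide. The extremal property of the uniform distribution in the coupon collector problem makes that symmetry unnecessary.

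\medskip
Besides elementary facts, we quote two general tools: the local limit theorem and the small subgraph conditioning theorem. Both are stated in Section~\ref{sec:pre}. Section~\ref{sec:outline} reduces the first part of Theorem~\ref{thm:main} to three propositions, which are proved in Sections~\ref{sec:first} and~\ref{sec:second}. Section~\ref{sec:lower} proves the second part.

\subsection{Further related work}

For Erd\H os--R\'enyi graphs, the two parts of Theorem~\ref{thm:main} are due to~\cite{CV} and~\cite{CO}. Ayre, Coja-Oghlan and Greenhill~\cite{ACG} gave another proof of the second part. They deduce it from a sharper bound predicted in physics, which they establish by the interpolation method of spin glass theory. Chen, Wang and Zhang~\cite{CWZ} recently characterized the replica symmetric phase of $\gnd$ variationally and proved that the partition function is zero-free there. Their result includes colorability, and the boundary of that phase is again $(2k-1)\ln k-2\ln2+o_k(1)$. We do not recover these finer results.

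Counting only locally optimal colorings goes back at least to Achlioptas and Molloy~\cite{AMolloy}. Boufkhad and Hugel~\cite{BH} compare orderings and weightings of solutions in general. Gaussian evaluations of constant factors similar to ours appear in Mori and Tanaka~\cite{MT}.

\section{Preliminaries}\label{sec:pre}

\subsection{Basics}

The symbols $O,o,\Theta,\sim$ refer to $n\to\infty$, with constants that may depend on $d$ and $k$. The symbols $O_k,o_k$ refer to $k\to\infty$ and are uniform in everything else. All norms are Euclidean, $0\ln0=0$ and $0^0=1$. Throughout the paper we define $c,\Phi,p_0$ by
\[
d=(2k-1)\ln k-c,\qquad \Phi=\ln k+\frac d2\ln\Big(1-\frac1k\Big),\qquad p_0=\Big(1-\frac1{k-1}\Big)^d.
\]
Expanding the logarithms shows that for $0\leq c\leq3\ln k$,
\begin{equation}\label{eq:expand}
\Phi=\frac c{2k}+O_k\Big(\frac{\ln k}{k^2}\Big),\qquad p_0=\frac1{k^2}+O_k\Big(\frac{\ln k}{k^3}\Big).
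\end{equation}

The entropy $H(p)=-\sum_jp_j\ln p_j$ of a probability vector satisfies \bemph{Gibbs' inequality}
\begin{equation}\label{eq:gibbs}
H(p)\leq\sum_jp_j\ln\frac1{y_j}+\ln\sum_jy_j\qquad\text{for all positive weights }y_j.
\end{equation}
The next fact is standard~\cite[Section~11.1]{CT}.

\begin{fact}\label{fact:types}
Let $\alpha$ be a distribution on $q$ letters such that $N\alpha$ is integral. At most $\eul^{NH(\alpha)}$ words of length $N$ have letter counts $N\alpha$. A word of $N$ independent samples from $\alpha$ has these counts with probability at least $(N+1)^{-q}$, and in that event it is uniformly distributed among such words.
\end{fact}

Let $\cH=\{z\in\mathbb R^q:\sum_az_a=0\}$. The lattice $\Lambda=\cH\cap\mathbb Z^q$ has covolume $\sqrt q$ in $\cH$. We use the local limit theorem in the range of moderate deviations; see Richter~\cite{Richter}.

\begin{theorem}\label{thm:llt}
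Let $\xi$ be a random vector in $\mathbb Z^q$ with finitely many values, whose differences generate $\Lambda$. Regard its covariance $\Sigma$ as an operator on $\cH$, and let $S$ be a sum of $N$ independent copies of $\xi$. Then, as $N\to\infty$,
\[
\pr[S=\Erw S+z]\sim\sqrt q\,\det(2\pi N\Sigma)^{-1/2}\exp\Big(-\frac{\langle z,\Sigma^{-1}z\rangle}{2N}\Big),
\]
uniformly for $z\in\cH$ with $\Erw S+z\in\mathbb Z^q$ and $\norm z=O(N^{3/5})$.
\end{theorem}

(This is the usual local limit theorem after an exponential tilt that moves the mean by $z$. The cubic term of the exponent is $O(\norm z^3/N^2)=o(1)$.)

\subsection{The configuration model}

Give each vertex $d$ \bemph{clones} and let $\Gamma$ be a uniformly random perfect matching of the $dn$ clones. Merging the clones of each vertex yields a multi-graph $\Gnd$. It is simple with probability bounded away from zero, and conditioned on being simple it is distributed as $\gnd$~\cite{Bollobas}. From now on probabilities refer to $\Gnd$.

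For a map $\sigma:V\to[k]$ put $V_i=\sigma^{-1}(i)$. As in~\cite{CEH}, the \bemph{shade} of a clone is the color of the vertex to which its partner belongs. Let $e(v,j)$ be the number of clones of $v$ with shade $j$, and let $C_{ij}$ be the set of clones of vertices in $V_i$ with shade $j$. If we condition on $\sigma$ being a coloring and on all the shades, then $\Gamma$ consists of independent, uniformly random bijections between $C_{ij}$ and $C_{ji}$, one for each pair $i<j$.

\subsection{Partitions of random regular graphs}\label{sec:partitions}

We treat colorings and pairs of colorings together. Let $h\in\{1,2\}$ and $q=k^h$, and let $u$ be the uniform distribution on the alphabet $[k]^h$. Two letters are \bemph{compatible} if they differ in every coordinate. Consider the symmetric stochastic matrix with entry $(k-1)^{-h}$ for compatible letters and $0$ otherwise, and let $P$ be its restriction to $\cH$. The matrix for $h=2$ is the tensor square of the one for $h=1$. Hence the eigenvalues of $P$ are
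\begin{equation}\label{eq:spectrum}
\begin{array}{ll}
h=1:&-(k-1)^{-1}\text{ with multiplicity }k-1,\\[1mm]
h=2:&-(k-1)^{-1}\text{ with multiplicity }2(k-1),\text{ and }(k-1)^{-2}\text{ with multiplicity }(k-1)^2.
\end{array}
\end{equation}

\begin{lemma}\label{lem:match}
Suppose that $2m$ points carry letters from $[k]^h$, with letter counts $2m\alpha$. Let $w_m(\alpha)$ be the probability that a uniformly random perfect matching of the points joins only compatible letters. Then
\begin{equation}\label{eq:crude}
w_m(\alpha)\leq(2m+1)^q\Big(\sum_{a,b\text{ compatible}}\alpha_a\alpha_b\Big)^m.
\end{equation}
Moreover, uniformly for $\alpha=u+z$ with $\norm z=O(m^{-2/5})$,
\begin{equation}\label{eq:sharp}
w_m(\alpha)\sim(1-1/k)^{hm}\det(I+P)^{-1/2}\exp\big(qm\langle z,P(I+P)^{-1}z\rangle\big)\qquad\text{as }m\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
Generate the matching by ordering the points at random and pairing them off consecutively. The letters then form a uniformly random word with counts $2m\alpha$. So Fact~\ref{fact:types} gives~\eqref{eq:crude}.

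The same word arises from $2m$ independent \emph{uniform} letters by conditioning their count vector $S$ to equal $2m\alpha$. Before conditioning, all $m$ pairs are compatible with probability $(1-1/k)^{hm}$. By Bayes' formula,
\[
w_m(\alpha)=(1-1/k)^{hm}\,\frac{\pr[S'=2m\alpha]}{\pr[S=2m\alpha]},
\]
where $S'$ is the count vector of $m$ independent, uniformly random compatible pairs $(a,b)$.

Theorem~\ref{thm:llt} applies to $S$. It also applies to $S'$, because any two letters are compatible with a common third one. For $y\in\cH$ we have $\mathrm{Var}(y_a)=\norm y^2/q$ and $\mathrm{Var}(y_a+y_b)=2\langle y,(I+P)y\rangle/q$. Thus $S$ and $S'$ have mean $2mu$ and covariances $\frac{2m}qI$ and $\frac{2m}q(I+P)$. Dividing the two Gaussian expressions and using $I-(I+P)^{-1}=P(I+P)^{-1}$ gives~\eqref{eq:sharp}.
\end{proof}

\subsection{Small subgraph conditioning}

Let $\Xi_j$ be the number of $j$-cycles of $\Gnd$, loops being $1$-cycles and pairs of parallel edges $2$-cycles. Put
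\[
\lambda_j=\frac{(d-1)^j}{2j},\qquad\delta_j=(-1)^j(k-1)^{1-j}.
\]
If $d-1<(k-1)^2$, then the logarithmic series gives
\begin{equation}\label{eq:K}
K:=\exp\Big(\sum_{j\geq1}\lambda_j\delta_j^2\Big)=\Big(1-\frac{d-1}{(k-1)^2}\Big)^{-(k-1)^2/2}.
\end{equation}
We need the following case of the theorem of Robinson and Wormald~\cite{RW} and Janson~\cite{Janson}; see~\cite[Theorem~4.1]{Wormald}. Here $(x)_a$ is the falling factorial.

\begin{theorem}\label{thm:ssc}
Let $2\leq d-1<(k-1)^2$. Let $Y=Y(\Gamma)\geq0$ have positive mean, and suppose that
\begin{enumerate}
\item[(i)] $\Erw\big[Y\prod_{j\leq l}(\Xi_j)_{a_j}\big]/\Erw Y\to\prod_{j\leq l}(\lambda_j(1+\delta_j))^{a_j}$ for all fixed integers $l\geq1$ and $a_1,\ldots,a_l\geq0$,
\item[(ii)] $\Erw[Y^2]\leq(K+o(1))(\Erw Y)^2$.
\end{enumerate}
Then $\pr[Y>0\mid\Xi_1=0]\to1$. In particular, $Y>0$ w.h.p.\ given that $\Gnd$ is simple.
\end{theorem}

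\section{Upper-bounding the chromatic number: outline}\label{sec:outline}

\emph{In Sections~\ref{sec:outline}--\ref{sec:second} we put $\eta=10^{-6}$ and, unless stated otherwise, assume that $k$ exceeds a large constant $k_0$ and}
\begin{equation}\label{eq:range}
2\ln2+k^{-1/12}\leq c\leq3\ln k.
\end{equation}

Call a map $V\to[k]^h$ \bemph{balanced} if its empirical distribution $\alpha$ satisfies $\norm{\alpha-u}\leq n^{-2/5}$. Let $Z_1$ be the number of balanced colorings. Let $Z_2$ be the number of pairs $(\sigma,\tau)$ of colorings that are balanced when viewed as one map $V\to[k]^2$. These two variables have just the moments that Theorem~\ref{thm:ssc} asks for.

\begin{proposition}\label{prop:balanced}
We have $\Erw Z_1=\Theta(\eul^{n\Phi})$ and $\Erw Z_2\sim K(\Erw Z_1)^2$. Moreover, $Z_1$ satisfies condition~(i) of Theorem~\ref{thm:ssc}.
\end{proposition}

However, pairs of nearly equal colorings can make $\Erw[Z_1^2]$ far larger than $\Erw Z_2$. We therefore discard the colorings that have too many others nearby.

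\begin{definition}\label{def:good}
Let $\sigma,\tau:V\to[k]$ with $\sigma$ balanced, and let $t_j$ be the fraction of vertices $v\in\sigma^{-1}(j)$ with $\tau(v)\neq j$. Then $\tau$ is \bemph{close} to $\sigma$ if
\begin{equation}\label{eq:close}
\max_jt_j\leq2\eta\qquad\text{and}\qquad\sum_jt_j\leq\ln k.
\end{equation}
The \bemph{cluster} $\cC(\sigma)$ is the set of colorings close to $\sigma$. A balanced coloring $\sigma$ is \bemph{good} if $|\cC(\sigma)|\leq\eul^{n\Phi}/n$.
\end{definition}

\begin{proposition}\label{prop:good}
The number $Y$ of good colorings satisfies $\Erw Y\sim\Erw Z_1$.
\end{proposition}

Both propositions are proved in Section~\ref{sec:first}. Finally, call a pair of balanced maps $\sigma,\tau:V\to[k]$ \bemph{stray} if the joint map $(\sigma,\tau)$ is not balanced and no permutation of the colors of $\tau$ makes it close to $\sigma$. Section~\ref{sec:second} shows that such pairs are negligible.

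\begin{proposition}\label{prop:stray}
The expected number of stray pairs of colorings is $o(\eul^{2n\Phi})$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1 (assuming Propositions~\ref{prop:balanced}, \ref{prop:good} and~\ref{prop:stray})]
We apply Theorem~\ref{thm:ssc} to $Y$. Let $M=\prod_{j\leq l}(\Xi_j)_{a_j}$. As $M^2$ is a linear combination of products of the same form, Proposition~\ref{prop:balanced} gives $\Erw[Z_1M^2]=O(\Erw Z_1)$. By Cauchy--Schwarz and Proposition~\ref{prop:good},
\[
0\leq\Erw[(Z_1-Y)M]\leq\Erw[Z_1-Y]^{1/2}\,\Erw[Z_1M^2]^{1/2}=o(\Erw Z_1).
\]
So $Y$ inherits condition (i) from $Z_1$. If a pair $(\sigma,\tau)$ of good colorings is neither counted by $Z_2$ nor stray, then a color permutation takes $\tau$ into $\cC(\sigma)$. Hence
\[
\Erw[Y^2]\leq\Erw Z_2+o(\eul^{2n\Phi})+k!\,\frac{\eul^{n\Phi}}n\,\Erw Y=(K+o(1))(\Erw Y)^2,
\]
which is (ii). Thus $\gnd$ is $k$-colorable w.h.p.\ when $k>k_0$ and~\eqref{eq:range} holds.

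It remains to cover smaller degrees. Put $d_k=(2k-1)\ln k-2\ln2-k^{-1/12}$, and let $k>\max\{k_0,d_{k_0}\}$ and $d\leq d_k$. If $d\leq d_{k_0}$, then $d<k$ and greedy coloring succeeds. Otherwise take the least $k'\in(k_0,k]$ with $d\leq d_{k'}$. Then $d>d_{k'-1}\geq(2k'-1)\ln k'-3\ln k'$. So~\eqref{eq:range} holds for $k'$, and $k'$ colors suffice w.h.p. For the finitely many remaining $k$ we set $\eps_k=2k\ln k$, which makes the assertion void.
\end{proof}

\section{The expected number of good colorings}\label{sec:first}

\emph{For a balanced map $\sigma:V\to[k]$ we write $\pr_\sigma$ for probability conditioned on $\sigma$ being a coloring. All estimates in this section are uniform in $\sigma$.}

\subsection{Balanced colorings: proof of Proposition~\ref{prop:balanced}}

Let $\alpha$ be the empirical distribution of a uniformly random map $V\to[k]^h$, and write $\alpha=u+x/\sqrt{qn}$. Then
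\[
\Erw Z_h=q^n\,\Erw\big[w_{dn/2}(\alpha)\,\mathbf 1\{\norm x\leq\sqrt q\,n^{1/10}\}\big].
\]
By Theorem~\ref{thm:llt}, each point probability of $x$ in this range is asymptotic to the standard Gaussian density on $\cH$ times the volume of a lattice cell. After inserting~\eqref{eq:sharp} we therefore have a Riemann sum, and
\[
\Erw Z_h\sim\frac{\eul^{hn\Phi}}{\sqrt{\det(I+P)}}\int_{\cH}\exp\Big(-\frac12\big\langle x,\big(I-dP(I+P)^{-1}\big)x\big\rangle\Big)\frac{\mathrm dx}{(2\pi)^{(q-1)/2}}
=\frac{\eul^{hn\Phi}}{\sqrt{\det(I-(d-1)P)}}.
\]
The quadratic form is positive definite by~\eqref{eq:spectrum}, since $d-1<(k-1)^2$. Now~\eqref{eq:spectrum} and~\eqref{eq:K} give $\Erw Z_1=\Theta(\eul^{n\Phi})$ and $\Erw Z_2\sim K(\Erw Z_1)^2$.

Next fix a balanced $\sigma$ and a set $A$ of $l=O(1)$ disjoint pairs of clones, each joining two different colors. We have $\pr[A\subset\Gamma]\sim(dn)^{-l}$, and given this event the other clones are matched uniformly. Deleting the clones of $A$ lowers $m$ by $l$ and changes $z$ by $O(1/n)$ in~\eqref{eq:sharp}. The argument of the exponential there changes by $o(1)$, so
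\begin{equation}\label{eq:edges}
\pr_\sigma[A\subset\Gamma]\sim\Big(\frac k{(k-1)dn}\Big)^l.
\end{equation}

The complete graph on $[k]$ has $(k-1)^j(1+\delta_j)$ closed walks of length $j$. For each of them there are $(1+o(1))(d(d-1)n/k)^j$ ways to choose the vertices and clones of a rooted, oriented $j$-cycle with these colors. By~\eqref{eq:edges}, the mean of $\Xi_j$ under $\pr_\sigma$ tends to
\[
\frac1{2j}\,(k-1)^j(1+\delta_j)\Big(\frac{d(d-1)n}k\cdot\frac k{(k-1)dn}\Big)^j=\lambda_j(1+\delta_j).
\]
More generally, $\prod_j(\Xi_j)_{a_j}$ counts tuples of distinct cycles. By the same computation, the vertex-disjoint tuples contribute $\prod_j(\lambda_j(1+\delta_j))^{a_j}+o(1)$ to its mean. The union of any other tuple has more edges than vertices, so these contribute $O(1/n)$ by~\eqref{eq:edges}. Summing over $\sigma$ gives condition (i).\qed

\subsection{The cluster size: proof of Proposition~\ref{prop:good}}

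Fix a balanced $\sigma$. It suffices to show that $\pr_\sigma[\sigma\text{ is good}]=1-o(1)$. Let $X$ have distribution $\mathrm{Bin}(d,1/(k-1))$, so that $\pr[X=0]=p_0$.

\begin{lemma}\label{lem:degrees}
W.h.p.\ under $\pr_\sigma$, for all $i\neq j$ and $0\leq a\leq d$, the fraction of $v\in V_i$ with $e(v,j)=a$ is $\pr[X=a]+o(1)$.
\end{lemma}

\begin{proof}
Take two vertices, and prescribe for each of their $2d$ clones a shade other than the color of its vertex. By~\eqref{eq:edges}, two of these clones are matched to each other with probability $O(1/n)$. There are $(1+o(1))(dn/k)^{2d}$ ways to choose partners of the prescribed colors elsewhere. So, again by~\eqref{eq:edges}, the prescribed shades occur with probability $(k-1)^{-2d}+o(1)$. Hence the fraction in question has mean $\pr[X=a]+o(1)$ and variance $o(1)$, and Chebyshev's inequality applies.
\end{proof}

From now on we condition on the shades and assume that they are as in Lemma~\ref{lem:degrees}. Only the bijections between the sets $C_{ij}$ and $C_{ji}$ remain random. The next lemma is the key step. It says that giving $v$ the new color $j$ costs a small factor for each neighbor of color $j$.

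\begin{lemma}\label{lem:product}
Let $\tau:V\to[k]$, let $t_j$ be as in Definition~\ref{def:good}, and put $\beta_j=(2t_j)^{1/4}$. Given the shades, $\tau$ is a coloring with probability at most
\[
\prod_{v:\,\tau(v)\neq\sigma(v)}\beta_{\tau(v)}^{\,e(v,\tau(v))}.
\]
\end{lemma}

\begin{proof}
Say that $v$ \emph{moves} if $\tau(v)\neq\sigma(v)$, and let $i\neq j$. By Cauchy--Schwarz, the fraction of $C_{ji}$ that belongs to moving vertices is at most
\[
\frac{\big(t_j|V_j|\sum_{v\in V_j}e(v,i)^2\big)^{1/2}}{\sum_{v\in V_j}e(v,i)}
=\sqrt{t_j\Big(\frac{\Erw[X^2]}{(\Erw X)^2}+o(1)\Big)}\leq\beta_j^2.
\]
Here we used $\Erw[X^2]\leq(\Erw X)^2+\Erw X$ and $\Erw X>1$.

Let $a_{ij}$ be the number of clones in $C_{ij}$ whose vertex has color $j$ under $\tau$. If $\tau$ is a coloring, all of them are matched to moving vertices. This has probability at most $\beta_j^{2a_{ij}}$. The same bijection must satisfy the corresponding condition with $i$ and $j$ exchanged. It satisfies both with probability at most
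\[
\min\{\beta_j^{2a_{ij}},\beta_i^{2a_{ji}}\}\leq\beta_j^{a_{ij}}\beta_i^{a_{ji}}.
\]
The bijections are independent, and the product of these bounds over $i<j$ is the stated expression.
\end{proof}

Fix a vector $t$ satisfying~\eqref{eq:close}, and with it the numbers $\beta_j$. Sum the bound of Lemma~\ref{lem:product} over the maps $\tau$ with this vector $t$, and then extend the sum to \emph{all} maps $\tau$, keeping the $\beta_j$ fixed. The sum factorizes over the vertices. So the expected number of colorings with vector $t$ is at most
\begin{equation}\label{eq:factor}
\prod_{v}\Big(1+\sum_{j\neq\sigma(v)}\beta_j^{e(v,j)}\Big)\leq\prod_j\prod_{v\notin V_j}\big(1+\beta_j^{e(v,j)}\big)\leq\exp\Big(n\sum_j\Erw\ln(1+\beta_j^X)+o(n)\Big).
\end{equation}
For $\beta\geq0$ we have $\Erw[\beta^X]=p_0(1+\beta/(k-2))^d\leq p_0k^{3\beta}$. Treating the case $X=0$ separately, we get
\[
\Erw\ln(1+\beta^X)\leq p_0\ln2+\Erw[\beta^X]-p_0\leq p_0\big(\ln2+k^{3\beta}-1\big).
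\]
By~\eqref{eq:close} we have $\beta_j\leq1/20$ and, by H\"older's inequality, $\sum_j\beta_j\leq k^{3/4}(2\ln k)^{1/4}$. Convexity of $\beta\mapsto k^{3\beta}$ on $[0,1/20]$ therefore yields
\[
\sum_j(k^{3\beta_j}-1)\leq20k^{0.15}\sum_j\beta_j=O_k(k^{0.91}).
\]
There are only $n^{O(1)}$ vectors $t$. Thus~\eqref{eq:factor} and~\eqref{eq:expand} give
\[
\frac1n\ln\Erw\big[|\cC(\sigma)|\,\big|\,\text{shades}\big]\leq\frac{\ln2+O_k(k^{-0.09})}k+o(1).
\]
On the other hand, $\Phi\geq(\ln2+\frac13k^{-1/12})/k$ by~\eqref{eq:expand} and~\eqref{eq:range}. Since $1/12<0.09$, Markov's inequality shows that $\sigma$ is good w.h.p.\qed

\section{The second moment}\label{sec:second}

\subsection{Outline}

As in~\cite{AN}, the \bemph{overlap} of $\sigma,\tau:V\to[k]$ is the matrix $\rho$ with entries $\rho_{ij}=\frac kn|\sigma^{-1}(i)\cap\tau^{-1}(j)|$. Let $\bar\rho$ be the matrix whose entries all equal $1/k$. The entries of $\rho$ sum to $k$, so $\norm{\rho-\bar\rho}^2=\norm\rho^2-1$.

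Two independent samples from $\rho/k$ agree in a given coordinate with probability at least $1/k$. By inclusion--exclusion, they are compatible with probability at most
\[
1-\frac2k+\frac{\norm\rho^2}{k^2}=\Big(1-\frac1k\Big)^2\Big(1+\frac{\norm{\rho-\bar\rho}^2}{(k-1)^2}\Big).
\]
At most $\eul^{nH(\rho/k)}$ pairs of maps have overlap $\rho$. By~\eqref{eq:crude}, the expected number of pairs of colorings with overlap $\rho$ is therefore at most
\begin{equation}\label{eq:pairs}
n^{O(1)}\exp\big(2n\Phi+nF(\rho)/k\big),
\end{equation}
where
\[
F(\rho)=g\big(\norm{\rho-\bar\rho}^2\big)-\sum_{i,j}\rho_{ij}\ln(k\rho_{ij}),\qquad g(Q)=\frac{dk}2\ln\Big(1+\frac Q{(k-1)^2}\Big).
\]
We need $F$ to be negative except at $\bar\rho$ and near the permutation matrices.

\begin{proposition}\label{prop:opt}
Let $\rho$ be a non-negative $k\times k$ matrix whose entries sum to $k$.
\begin{enumerate}
\item If all entries are less than $1-\eta$, then $F(\rho)\leq-\norm{\rho-\bar\rho}^2$.
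\item Suppose that $\rho$ is doubly-stochastic, that some entry is at least $1-\eta$, and that $F(\rho)\geq0$. Then, after a permutation of the columns, $\rho_{ii}\geq1-\eta$ for all $i$ and $\sum_i(1-\rho_{ii})\leq\eul^6$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:stray} (assuming Proposition~\ref{prop:opt})]
We claim that for large $n$ the overlap of every stray pair satisfies $F(\rho)\leq-kn^{-4/5}$. As there are $n^{O(1)}$ overlaps, the assertion then follows from~\eqref{eq:pairs}.

A stray pair has $\norm{\rho-\bar\rho}>kn^{-2/5}$. So part 1 proves the claim when all entries are less than $1-\eta$. If the claim failed for infinitely many $n$, a subsequence of the offending overlaps would thus converge to a matrix $\rho^*$ with $F(\rho^*)\geq0$ and an entry at least $1-\eta$. This matrix is doubly-stochastic because $\sigma$ and $\tau$ are balanced. Permute the colors of $\tau$ as in part 2. Then $t_j\to1-\rho^*_{jj}$ for each $j$. Since $\eta<2\eta$ and $\eul^6<\ln k$, eventually $\tau$ is close to $\sigma$, a contradiction.
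\end{proof}

\subsection{Proof of Proposition~\ref{prop:opt}}

Write $L=\ln k$. The function $g$ is concave, and $g'(Q)=(1+O_k(1/k))L$ for $0\leq Q\leq k-1$. Let $\psi(y)=y\ln(ky)-y+1/k$. Then $\psi(1/k)=\psi'(1/k)=0$ and $\psi''(y)=1/y$, so Taylor's formula gives
\[
\frac{\psi(y)}{(y-1/k)^2}=\int_0^1\frac{(1-\theta)\,\mathrm d\theta}{(1-\theta)/k+\theta y}.
\]
This ratio decreases in $y$, and at $y=1-\eta$ it equals $(1+o_k(1))L/(1-\eta)$. Consequently,
\begin{equation}\label{eq:small}
g'(Q)\,(y-1/k)^2\leq(1-\eta/2)\,\psi(y)\qquad\text{for }0\leq y\leq1-\eta,\ 0\leq Q\leq k-1.
\end{equation}

\noindent\emph{Part 1.}
We have $\sum_{i,j}\rho_{ij}\ln(k\rho_{ij})=\sum_{i,j}\psi(\rho_{ij})$ and $g(Q)\leq g'(0)Q$. Applying~\eqref{eq:small} twice, we obtain
\[
F(\rho)\leq-\frac\eta2\sum_{i,j}\psi(\rho_{ij})\leq-\frac\eta2\,g'(0)\norm{\rho-\bar\rho}^2\leq-\norm{\rho-\bar\rho}^2.
\]

\noindent\emph{Part 2.}
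Each row and each column contains at most one entry of size at least $1-\eta$. So we may assume that these entries are $\rho_{ii}=1-t_i$ for $i\leq s$, where $s\geq1$. Put $r=k-s$ and $x=s/k$, and let $\rho_i$ denote the $i$th row.

We first split $F$ into contributions of the rows. Let $Q_0=x(k-1)$ and $\ell=g'(Q_0)$. We have $g(0)=0$, $g(k-1)=k(L-\Phi)\leq kL$ and $|g''|\leq2L/(k-1)^2$ on $[0,k-1]$. Comparing $g$ with its chord gives $g(Q_0)\leq sL+x(1-x)L$. Furthermore,
\[
\norm{\rho-\bar\rho}^2-Q_0=\sum_{i\leq s}\big(\norm{\rho_i}^2-1\big)+\sum_{i>s}\sum_j(\rho_{ij}-1/k)^2,\qquad\sum_j\psi(\rho_{ij})=L-H(\rho_i).
\]
Bound $g$ by its tangent at $Q_0$ and apply~\eqref{eq:small} to the rows $i>s$. The result is
\begin{equation}\label{eq:rows}
F(\rho)\leq x(1-x)L+\sum_{i\leq s}\Big(H(\rho_i)-\ell\big(1-\norm{\rho_i}^2\big)\Big)-\frac\eta2\sum_{i>s}\big(L-H(\rho_i)\big).
\end{equation}

Let $w_i=\sum_{j>s}\rho_{ij}$ for $i\leq s$, and $w_i=\sum_{j\leq s}\rho_{ij}$ for $i>s$. The column sums enter the proof only through the identity
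\begin{equation}\label{eq:flow}
\sum_{i\leq s}w_i=s-\sum_{i,j\leq s}\rho_{ij}=\sum_{i>s}w_i.
\end{equation}
Put $\gamma=1+\ln(k/r)$ if $r\geq1$, and $\gamma=0$ if $r=0$.

\medskip\noindent\emph{The rows $i>s$.}
Apply~\eqref{eq:gibbs} with weight $\eul^{-\gamma}$ on the first $s$ columns and weight $1$ on the others. The weights sum to $r(1+x/\eul)$. Since $x\leq-\ln(1-x)=\ln(k/r)$, we get
\begin{equation}\label{eq:flat}
L-H(\rho_i)\geq\ln(k/r)-x/\eul-\gamma w_i\geq\tfrac12\ln(k/r)-\gamma w_i.
\end{equation}

\noindent\emph{The rows $i\leq s$.}
We claim that
\begin{equation}\label{eq:peaked}
H(\rho_i)-\ell\big(1-\norm{\rho_i}^2\big)\leq\eul^6/k-t_i-\gamma w_i.
\end{equation}
This is clear if $t=t_i$ is zero, so let $0<t\leq\eta$. Apply~\eqref{eq:gibbs} with weight $1$ on column $i$, weight $t/k$ on the other columns $j\leq s$, and weight $\eul^\gamma t/k$ on the columns $j>s$. The weights sum to at most $1+4t$, so $H(\rho_i)\leq t\ln(k/t)+4t-\gamma w_i$. Also $1-\norm{\rho_i}^2\geq2t(1-t)$ and $2\ell\geq2L-1$. Hence the left side of~\eqref{eq:peaked} is at most
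\[
t\,b(t)-t-\gamma w_i,\qquad\text{where }b(t)=6+2Lt-\ln(kt).
\]
The convex function $b$ is negative at $\eul^7/k$ and at $\eta$, hence also in between. For $t\leq\eul^7/k$ we have $t\,b(t)\leq t(7-\ln(kt))\leq\eul^6/k$. This proves~\eqref{eq:peaked}.

\medskip
Now insert~\eqref{eq:flat} and~\eqref{eq:peaked} into~\eqref{eq:rows}. By~\eqref{eq:flow}, the terms involving $w_i$ add up to $-(1-\eta/2)\gamma\sum_{i\leq s}w_i\leq0$. Thus
\begin{equation}\label{eq:final}
F(\rho)\leq x(1-x)L+\eul^6x-\frac\eta4\,r\ln\frac kr-\sum_{i\leq s}t_i,
\end{equation}
where the third term is absent if $r=0$.

Suppose that $1\leq r\leq k-1$. Then $r\ln(k/r)\geq rx=kx(1-x)$. Moreover $r\ln(k/r)\geq(1-r/k)L=xL$, because the difference is concave in $r$ and non-negative at $r=1$ and $r=k$. So the first two terms of~\eqref{eq:final} sum to at most $(L/k+\eul^6/L)\,r\ln(k/r)$. For large $k$ this forces $F(\rho)<0$, contrary to assumption. Hence $r=0$, and~\eqref{eq:final} reads $0\leq F(\rho)\leq\eul^6-\sum_it_i$.\qed

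\section{The lower bound on the chromatic number}\label{sec:lower}

\emph{In this section $k\geq3$ is arbitrary and we drop assumption~\eqref{eq:range}.}

\subsection{Outline}

Given a coloring $\sigma$, call a color \bemph{available} at $v$ if no neighbor of $v$ has it. Let $U(\sigma)$ be the number of vertices with an available color other than their own. The following lemma is a weak form of an inequality of Dani, Moore and Olson~\cite{DMO}.

\begin{lemma}\label{lem:weight}
In any $k$-colorable multi-graph, $\sum_\sigma2^{-U(\sigma)}\geq1$, where $\sigma$ ranges over the colorings.
\end{lemma}

\begin{proof}
Give each pair of a vertex and a color an independent cost, uniform in $[0,1]$. In a coloring of least total cost, every vertex has its cheapest available color. A fixed coloring $\sigma$ has this property with probability at most $2^{-U(\sigma)}$. The union bound completes the proof.
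\end{proof}

Let $p$ be the probability that $d$ independent uniform samples from $k-1$ colors miss at least one color.

\begin{proposition}\label{prop:weighted}
In $\Gnd$ we have $\Erw\sum_\sigma2^{-U(\sigma)}\leq n^{O(1)}\exp(n(\Phi-p/2))$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2 (assuming Proposition~\ref{prop:weighted})]
The hypothesis says that $c\leq1-\eps_k$. By Lemma~\ref{lem:weight} and Markov's inequality, it suffices to show that $\Phi<p/2$.

If $c\leq0$, then $\Phi<0$ because $\ln\frac k{k-1}>\frac2{2k-1}$. This covers the finitely many $k$ for which we chose $\eps_k=2k\ln k$. So let $k$ be large and $0\leq c\leq1-k^{-1/12}$. Two given colors are both missed with probability $(1-\frac2{k-1})^d\leq p_0^2$. By Bonferroni's inequality and~\eqref{eq:expand},
\[
p\geq(k-1)p_0-k^2p_0^2=\frac1k+O_k\Big(\frac{\ln k}{k^2}\Big),\qquad\text{whence}\qquad\Phi-\frac p2\leq\frac{c-1}{2k}+O_k\Big(\frac{\ln k}{k^2}\Big)<0.\qedhere
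\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:weighted}}

Thanks to the following classical fact, we need no control over class sizes or edge densities.

\begin{lemma}\label{lem:coupon}
For every distribution $\mu$ on $k-1$ colors, $d$ independent samples from $\mu$ miss some color with probability at least $p$.
\end{lemma}

\begin{proof}
Among the distributions that minimize this probability, choose $\mu$ of least norm. Suppose that $\mu_a\neq\mu_b$, and replace both by their average. Reveal the samples without distinguishing $a$ from $b$; the law of what is revealed has not changed. If $l\geq1$ samples lie in $\{a,b\}$, then $a$ or $b$ is missed with conditional probability $y^l+(1-y)^l$, where $y=\mu_a/(\mu_a+\mu_b)$. This is smallest at $y=1/2$. So the new distribution is a minimizer of smaller norm, a contradiction. Hence $\mu$ is uniform.
\end{proof}

Fix any map $\sigma:V\to[k]$, with empirical distribution $\alpha$. Since $1-\norm\alpha^2\leq1-1/k$, the bound~\eqref{eq:crude} shows that $\sigma$ is a coloring with probability at most $n^{O(1)}(1-1/k)^{dn/2}$.

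Condition on this event and on the numbers $|C_{ij}|$. Every assignment of shades with these counts comes from the same number $\prod_{i<j}|C_{ij}|!$ of matchings. So the shades in the classes $V_1,\ldots,V_k$ are independent, uniformly random words with prescribed letter counts. By Fact~\ref{fact:types}, at the cost of a factor $n^{O(1)}$ in the expectation of $2^{-U(\sigma)}$, we may instead let each clone in $V_i$ choose its shade independently, taking $j\neq i$ with probability $|C_{ij}|/(d|V_i|)$.

The vertices then contribute to $U(\sigma)$ independently, each with probability at least $p$ by Lemma~\ref{lem:coupon}. Therefore
\[
\Erw\big[2^{-U(\sigma)}\,\mathbf 1\{\sigma\text{ is a coloring}\}\big]\leq n^{O(1)}(1-1/k)^{dn/2}(1-p/2)^n.
\]
Summing over the $k^n$ maps $\sigma$ proves the proposition.\qed

\end{document}
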